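\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assume}[thm]{Assumption}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bD}{\mathbf D}
\newcommand{\be}{\mathbf e}
\numberwithin{equation}{section}

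\begin{document}

\title[Birational maps of moduli spaces on elliptic surfaces]
{Fourier--Mukai transforms and birational maps of moduli spaces of sheaves on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 14J27, 14E05}

\begin{abstract}
We consider moduli spaces of stable sheaves of any rank on simply connected properly elliptic surfaces without multiple fibers. For large second Chern class, we compute their Kodaira dimension and show that every birational map between two of them is induced by a covariant or contravariant Fourier--Mukai transform. The main step is to find the Kodaira dimension of the relative Jacobian of a family of curves on a surface, without any information on the singularities of a compactification.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fourier--Mukai transforms are the main source of birational maps between moduli spaces of stable sheaves on surfaces. It is natural to ask whether they are the only source. For $K3$ surfaces, Bayer and Macr\`i \cite[Cor.~1.3]{BM} showed that two smooth moduli spaces are birational exactly when their Mukai vectors are related by a derived equivalence or anti-equivalence (see also \cite{Y4}). Their proof uses the Hodge theory of hyperk\"ahler manifolds.

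Among surfaces with numerically non-trivial canonical class, the elliptic surfaces are the ones with a rich supply of Fourier--Mukai transforms. Let $X$ be a simply connected minimal elliptic surface with fiber class $f$. For sheaves of rank $r>0$ and first Chern class $c_1$, we set
\[
k:=\gcd(r,(c_1,f)).
\]
If $k=1$, Bridgeland \cite{Br} proved that the moduli space is birational to a Hilbert scheme of points on another elliptic surface. If $k\ge2$, a general sheaf is described by a line bundle on a spectral curve \cite{Fr}, \cite{FMW}. Yoshioka \cite{Y1}, \cite{Y2} made this description into an isomorphism with a moduli space of one-dimensional sheaves, using perverse coherent sheaves when there are reducible fibers (see also \cite{Y3}).

For $k\ge2$ the moduli spaces may be singular, and little is known about their birational types. The Kodaira dimension was computed by Yamada \cite{Ya} for $r=2$, $c_1=0$ on certain surfaces with $p_g=0$, by showing that the singularities are canonical. Li's theorem \cite{Li} on surfaces of general type also rests on a study of the moduli space itself.

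In this paper we answer the above question, in every rank, for the following surfaces. Let $X\to\PP^1$ be a relatively minimal projective elliptic surface of Kodaira dimension $1$ without multiple fibers. It need not have a section, and reducible fibers are allowed. Let $M=\overline M_H(r,c_1,c_2)$ be the moduli space of Gieseker semi-stable sheaves for an ample divisor $H$.

\begin{main}
Assume that $c_2$ is larger than a constant depending on $(X,H,r,c_1)$.
\begin{enumerate}
\item[(1)] The Kodaira dimension of $M$ is
\[
\kappa(M)=\tfrac12\bigl(\dim M-(k-1)(p_g(X)-1)\bigr).
\]
\item[(2)] Let $M'$ be a moduli space of the same kind on another such surface $X'$. For every birational map $\varphi:M\dashrightarrow M'$, there is an equivalence or anti-equivalence $\Theta:\bD(X)\to\bD(X')$ such that $\varphi(E)\cong\Theta(E)$ for a general $E\in M$.
\end{enumerate}
\end{main}

In particular, $M$ determines $\bD(X)$ and $k$ from its function field alone. We also get a complete set of birational invariants (Corollary \ref{cor:classification}). We do not treat multiple fibers or base curves of positive genus, and the bound on $c_2$ is not made explicit.

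In section \ref{sect:kodaira}, we prove that the relative Jacobian of a family of curves on a surface has the largest possible Kodaira dimension, under a mild condition on the canonical map (Theorem \ref{thm:kodaira}). No high multiple of the curve class is needed. The 2-forms of Mumford \cite{Mu} make the Jacobian fibration isotropic, as in the integrable systems of \cite{DM}. Each 2-form identifies the canonical bundle with the determinant of a quotient of the Hodge bundle. We show that the resulting metrics are together positive along the base, and that they are bounded below along every boundary divisor. The boundary estimate is in the spirit of the positivity theorems for foliations in \cite{CP}, but it is elementary.

In section \ref{sect:picard}, we classify birational maps between twisted relative Picard varieties. As a by-product we obtain the birational classification for all very ample linear systems on many surfaces of general type (Corollary \ref{cor:general-type}). The passage from the Iitaka fibration to the curves by the Torelli theorem follows Bini, Fontanari and Viviani \cite{BFV}. Our two lemmas on the generic curve are variants of results of Ciliberto and van der Geer \cite{CG} and of Woolf \cite{Wo}.

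In section \ref{sect:elliptic}, we combine these results with the transforms of \cite{Y2} and prove the Main Theorem. A lemma on stability is given in the appendix.

\medskip
{\bf Notation.}
\begin{enumerate}
\item We work over $\CC$. The Kodaira dimension and the pluricanonical forms of a variety are those of a smooth projective model.
\item For a 2-cocycle $\alpha$ of $\cO_Y^\times$ representing a Brauer class, $\bD^\alpha(Y)$ is the bounded derived category of coherent $\alpha$-twisted sheaves. We omit $\alpha$ if it is trivial.
\item The class of an object is its class in the numerical Grothendieck group.
\end{enumerate}

\section{The Kodaira dimension of relative Jacobians.}\label{sect:kodaira}

\subsection{Statement of the result.}\label{subsect:statement}

Let $Y$ be a smooth projective surface. Let $B$ be a smooth irreducible locally closed subvariety of the Hilbert scheme of $Y$, of dimension $N\ge1$, which parametrizes smooth connected curves $C_b$ of genus $g\ge2$. We denote the universal curve by $p:\cC\to B$, the evaluation map by $u:\cC\to Y$, and the relative Jacobian by $J\to B$. We set $\KK:=\CC(B)$.

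\begin{assume}\label{ass:canonical}
For a general $b\in B$, the following hold.
\begin{enumerate}
\item[(i)] There are $\omega,\omega'\in H^0(Y,K_Y)$ such that $\omega'/\omega$ restricts to a non-constant rational function on $C_b$.
\item[(ii)] If $v\in H^0(C_b,T_{Y|C_b})$ satisfies $v(\omega'/\omega)=0$ for all $\omega,\omega'\in H^0(Y,K_Y)$ with $\omega_{|C_b}\ne0$, then $v=0$.
\end{enumerate}
\end{assume}

Here $\omega_{|C_b}$ is the restriction as a section of $K_Y$. Both conditions hold if the canonical map of $Y$ is generically finite and $u$ is dominant.

\begin{thm}\label{thm:kodaira}
Under Assumption \ref{ass:canonical}, let $P\to B$ be a morphism of varieties whose generic fiber is a torsor under $J_\KK$. Then $\kappa(P)=N$, and $P\to B$ is the Iitaka fibration. That is, $\KK$ is the algebraic closure in $\CC(P)$ of the field generated by ratios of pluricanonical forms.
\end{thm}

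\subsection{Two-forms and metrics.}

Let $\overline J$ be a smooth projective compactification of $J$. Let $E:=p_*\Omega^1_{\cC/B}$ be the Hodge bundle with its Hodge metric. The canonical bundle of $J$ is the pull-back of
\[
\Lambda:=K_B\otimes\det E .
\]
We have $T_bB\subset H^0(C_b,N_{C_b/Y})$ and $K_{C_b}=K_{Y|C_b}\otimes N_{C_b/Y}$. So multiplication by $\omega\in H^0(Y,K_Y)$ defines a homomorphism
\[
\iota_\omega:T_B\to E .
\]
Equivalently, $\iota_\omega(\xi)$ is obtained by contracting $u^*\omega$ with local lifts of $\xi$ and restricting to the fiber.

\begin{lem}\label{lem:two-form}
There is a holomorphic 2-form $\sigma_\omega$ on $\overline J$ which vanishes on the fibers $J_b$ and whose contraction $T_bB\to H^0(J_b,\Omega^1)=E_b$ is $\iota_\omega$.
\end{lem}

\begin{proof}
We set $d:=4g-4\ge 2g-1$ and identify $J$ with $\Pic^d_{\cC/B}$. The Abel map $S:=\Hilb^d(\cC/B)\to J$ is smooth and proper, and its fibers are projective spaces. The form $\omega$ induces a holomorphic 2-form on $\Hilb^d(Y)$ \cite{Be}. Its pull-back to $S$ descends to a form $\sigma_\omega$ on $J$, since projective spaces carry no holomorphic forms of positive degree.

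As $\Hilb^d(Y)$ is projective, the form on $S$ extends to every smooth compactification of $S$. Restricting it to a subvariety which is generically finite over $\overline J$ and taking the trace, we see that $\sigma_\omega$ extends to $\overline J$.

On the $d$-fold fiber product of $\cC$, the pull-back of $\sigma_\omega$ is $\sum_i\mathrm{pr}_i^*u^*\omega$, and the pull-back of $e\in E_b$ is $\sum_i\mathrm{pr}_i^*e$. This gives the remaining claims.
\end{proof}

On the open subset of $B$ where $\omega_{|C_b}\ne0$, the map $\iota_\omega$ is injective on each fiber. There we set $W_\omega:=\operatorname{im}\iota_\omega$ and $Q_\omega:=E/W_\omega$. Then $\det\iota_\omega$ trivializes $K_B\otimes\det W_\omega$, and we get an isomorphism
\begin{equation}\label{eq:detQ}
\det Q_\omega\cong\Lambda,\qquad q\mapsto\det\iota_\omega\wedge q .
\end{equation}

\begin{defn}
Let $h_\omega$ be the metric on $\Lambda$ which corresponds to the quotient metric of $Q_\omega$ under \eqref{eq:detQ}. We denote its curvature form by $\Omega_\omega$.
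\end{defn}

For $\xi\in T_bB$, let $\theta_\xi:E_b\to H^1(C_b,\cO_{C_b})$ be the cup product with the Kodaira--Spencer class. By Griffiths \cite{Gr}, the curvature of $E$ evaluated on $(\xi,\bar\xi)$ and $(e,e)$ is $|\theta_\xi e|^2$. Let $\beta_{\omega,\xi}:W_{\omega,b}\to Q_{\omega,b}$ be the second fundamental form of $W_\omega$ for the Chern connection of $E$. The curvature formula for a quotient bundle gives
\begin{equation}\label{eq:curvature}
\Omega_\omega(\xi,\bar\xi)=\bigl\|\theta_{\xi}|_{W_{\omega,b}^\perp}\bigr\|^2+\|\beta_{\omega,\xi}\|^2\ge0 .
\end{equation}

\begin{lem}\label{lem:positive}
For a general $b\in B$, there are $\omega_1,\dots,\omega_l$ with $\omega_{j|C_b}\ne0$ such that $\sum_j\Omega_{\omega_j}$ is positive definite at $b$.
\end{lem}

\begin{proof}
We set $C:=C_b$. It suffices to show that $\xi=0$ if $\Omega_\omega(\xi,\bar\xi)=0$ for all $\omega$ with $\omega_{|C}\ne0$.

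An element of $W_{\omega,b}$ vanishes at the zeros of $\omega_{|C}$. By Assumption \ref{ass:canonical} (i), these zeros cover $C$ as $\omega$ varies. Hence $\bigcap_\omega W_{\omega,b}=0$, that is, the spaces $W_{\omega,b}^\perp$ span $E_b$. So $\theta_\xi=0$ by \eqref{eq:curvature}.

After adding a level structure, $B$ maps to the fine moduli spaces of curves and of principally polarized abelian varieties. By the Torelli theorem, the two maps have the same rank at the general point $b$. Hence $\xi$ is tangent to the fiber of the first map, which is smooth at $b$. Thus $\xi$ is the derivative at $t=0$ of a map from a disk $T$ to $B$ over which $\cC$ becomes $C\times T$. Over $T$, the bundle $E$ is $H^0(C,K_C)\otimes\cO_T$ with a constant metric. We denote $\partial/\partial t$ at $t=0$ by a dot and set $v:=\dot u\in H^0(C,T_{Y|C})$.

Let $\omega,\omega'$ be as in Assumption \ref{ass:canonical} (i), and set $a:=u^*(\omega'/\omega)$. For $c\in\CC$ we have $W_{\omega'-c\omega}=(a-c)W_\omega$. Let $w$ be a section of $W_\omega$ over $T$. Since $\beta_{\omega,\xi}=\beta_{\omega'-c\omega,\xi}=0$,
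\[
\dot w\in W_{\omega,b},\qquad \dot a\,w+(a-c)\dot w\in(a-c)W_{\omega,b}.
\]
So multiplication by the rational function $\dot a/(a-c)$ on $C$ preserves the non-zero finite dimensional space $W_{\omega,b}$. It has an eigenvector, and hence this function is constant. Taking $c=0,1$ and using that $a$ is not constant on $C$, we get $\dot a=0$.

If $\omega''/\omega$ is constant on $C$, we apply this to $(\omega'+\omega'')/\omega$. Therefore $v$ kills all ratios of 2-forms, and $v=0$ by Assumption \ref{ass:canonical} (ii). Since $\xi$ is the image of $v$ in $H^0(C,N_{C/Y})$, we get $\xi=0$.
\end{proof}

\subsection{An estimate along the boundary.}

We shrink $B$ so that $h_\omega$ is defined on all of $B$, and regard $h_\omega$ as a metric on $K_J$.

\begin{lem}\label{lem:boundary}
Let $x$ be a general point of a prime divisor of $\overline J$ contained in $\overline J\setminus J$, and let $\tau$ be a generator of $K_{\overline J}$ near $x$. Then $|\tau|_{h_\omega}$ is bounded below by a positive constant on $J$ near $x$.
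\end{lem}

\begin{proof}
The saturation of $T_{J/B}$ in $T_{\overline J}$ is an integrable subbundle outside a subset of codimension two. So there are coordinates $(z_1,\dots,z_g,t_1,\dots,t_N)$ on a polydisk $D\times D'$ around $x$ whose leaves are the sets $D\times\{t\}$. If a leaf meets $J$, then a dense connected open subset of it lies in one fiber $J_b$. Since $J_b$ is compact, the whole leaf lies in $J_b$.

Let $\eta_b$ be the translation invariant K\"ahler form on $J_b$ given by the metric of $E_b^\vee$. Its class is a fixed multiple of the principal polarization. Let $\eta$ be a K\"ahler form on $\overline J$. On a leaf contained in $J_b$, the function $|\partial/\partial z_i|^2_{\eta_b}$ is the squared norm of a holomorphic map to $E_b^\vee$. By the mean value inequality, on a smaller polydisk we have
\begin{equation}\label{eq:bound}
|\partial/\partial z_i|_{\eta_b}^2\le
A\int_{D\times\{t\}}\eta_b\wedge\eta^{g-1}\le
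A\int_{J_b}\eta_b\wedge\eta^{g-1},
\end{equation}
where $A$ does not depend on $t$. The last integral is an intersection number, so it does not depend on $b$.

By Lemma \ref{lem:two-form}, $\sigma_\omega^N=\pm N!\det\iota_\omega$ on $J$. Hence, up to this constant, $\det\iota_\omega=dt\wedge\rho$, where
\[
dt:=dt_1\wedge\dots\wedge dt_N,\qquad \rho=\sum_{|I|=N}\rho_I\,dz_I,
\]
and the $\rho_I$ are holomorphic on the whole of $D\times D'$. At a point of $J_b$, we regard the $dz_i$ as a basis of $E_b$. Then $\rho$ generates $\det W_{\omega,b}$.

We may assume that $\tau=dt\wedge dz$ with $dz:=dz_1\wedge\dots\wedge dz_g$. Under \eqref{eq:detQ}, $\tau$ corresponds to the element $q$ with $dz=\rho\wedge q$. Therefore
\[
|\tau|_{h_\omega}^{-1}=\frac{|\rho|}{|dz|}
=\Bigl|\sum_I\pm\rho_I\bigwedge_{i\notin I}\frac{\partial}{\partial z_i}\Bigr|_{\eta_b}.
\]
The right hand side is bounded by \eqref{eq:bound}.
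\end{proof}

\subsection{Proof of Theorem \ref{thm:kodaira}.}

The general fibers of $P\to B$ are abelian varieties. Hence every ratio of pluricanonical forms belongs to $\KK$, and $\KK$ is algebraically closed in $\CC(P)$. So we only need to prove $\kappa(P)\ge N$. The torsor $P_\KK$ has finite order, so there is a dominant generically finite map $P\dashrightarrow J$. Thus we may assume that $P=J$.

We take $b$ and $\omega_1,\dots,\omega_l$ as in Lemma \ref{lem:positive}, and replace $B$ by an affine neighborhood of $b$ on which all $h_{\omega_j}$ are defined. The metric $h:=\prod_jh_{\omega_j}$ on $\Lambda^{\otimes l}$ has curvature $\Omega\ge0$. We choose a small coordinate ball centered at $b$, with coordinates $t$ and $|t|<1$, on which $\Omega>0$. Let $\chi$ be a cut-off function supported in this ball and equal to $1$ near $b$. We set $\psi:=(N+1)\chi\log|t|^2\le0$. For $m\gg0$ we have $m\Omega+i\partial\bar\partial\psi\ge\Omega$.

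We write
\[
\Lambda^{\otimes(lm+1)}=K_B\otimes(\det E\otimes\Lambda^{\otimes lm})
\]
and give the second factor the product of the Hodge metric and $h^m$. Its curvature is at least $m\Omega$. Let $s_0$ be a holomorphic section of $\Lambda^{\otimes(lm+1)}$ on the ball. The form $\bar\partial(\chi s_0)$ is supported in a compact set on which $\Omega>0$ and $\psi$ is bounded. Since $B$ is affine, it has a complete K\"ahler metric. The $L^2$ estimate for semi-positive line bundles \cite[Thm.~5.1]{De} gives $s_1$ with
\[
\bar\partial s_1=\bar\partial(\chi s_0),\qquad\int_B|s_1|^2e^{-\psi}<\infty .
\]
Then $s_1$ is holomorphic near $b$ and vanishes there to order at least two. So $s:=\chi s_0-s_1$ is a holomorphic $L^2$ section with the same 1-jet at $b$ as $s_0$.

The fibers $(J_b,\eta_b)$ have constant volume. By Fubini's theorem, the pull-back of $s$ to $J$ is an $L^2$ top form with values in $(K_J^{\otimes lm},h^m)$. Near a general point of a boundary divisor, we write it as $a\,\tau^{\otimes(lm+1)}$. By Lemma \ref{lem:boundary}, $a$ is square integrable for the Lebesgue measure, so it extends holomorphically. By Hartogs' theorem, $s$ is a pluricanonical form on $\overline J$. These forms generate the 1-jets at $b$, and therefore $\kappa(J)\ge N$. \qed

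\section{Birational maps of twisted Picard varieties.}\label{sect:picard}

\subsection{Twisted Picard varieties.}

In this section, $Y$ is a minimal surface with $q(Y)=0$ and $p_g(Y)\ge2$. We consider a line bundle $L$ on $Y$ with the following properties.

\begin{assume}\label{ass:L}
\begin{enumerate}
\item[(i)] $|L|$ is base point free and $(L^2)>0$.
\item[(ii)] The map $\phi_L$ defined by $|L|$ is birational onto its image, or it has degree two and its involution $\iota$ restricts to the hyperelliptic involution on a general member of $|L|$.
\item[(iii)] The family of smooth members of $|L|$ satisfies Assumption \ref{ass:canonical}.
\item[(iv)] If $L\cong A^{\otimes\ell}$ for a prime $\ell$, then $\ell\dim|A|\le\dim|L|-2$.
\end{enumerate}
\end{assume}

Let $B\subset|L|$ be the set of smooth members. They are connected of genus at least two. We use the notation of subsection \ref{subsect:statement}, and denote the generic curve by $C_\KK$. The universal divisor $\overline\cC\subset Y\times|L|$ is a $\PP^{N-1}$-bundle over $Y$, where $N=\dim|L|\ge2$. Its projections are again denoted by $u$ and $p$.

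Let $\alpha$ be a 2-cocycle representing a class in $\Br(Y)$. The $u^*\alpha$-twisted line bundles on the fibers of $\cC\to B$ form, after \'etale sheafification, a torsor $\Pic^\alpha_{\cC/B}$ under $\Pic_{\cC/B}$.

\begin{defn}
Let $w$ be the class of a twisted line bundle on a smooth member of $|L|$, regarded as a twisted sheaf on $Y$. We denote by $P(Y,\alpha,L,w)\subset\Pic^\alpha_{\cC/B}$ the locus of twisted line bundles of class $w$. It is a torsor under $J$.
\end{defn}

\begin{defn}\label{defn:standard}
A functor $\bD^\alpha(Y)\to\bD^{\alpha'}(Y')$ is \emph{standard} if it is a composition of direct images by isomorphisms, tensor products with twisted line bundles, and the functor $\mathbf R\mathcal Hom(\;\cdot\;,\cO_Y)[1]$.
\end{defn}

The last functor sends a twisted line bundle $F$ on $C\in B$ to $F^\vee\otimes L_{|C}$. So standard functors induce isomorphisms between twisted Picard varieties.

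\subsection{Two lemmas on the generic curve.}

\begin{lem}\label{lem:End}
$\End_\KK(J_\KK)=\mathbb Z$. In particular, $J_\KK$ has only one principal polarization over $\KK$.
\end{lem}

\begin{proof}
Let $U\subset Y\times Y$ be the set of $(x,y)$ with $\phi_L(x)\ne\phi_L(y)$. The variety of triples $(x,y,C)\in U\times|L|$ with $x,y\in C$ is the projectivization of a vector bundle on $U$. Since $q(Y)=0$, its Picard group is generated by $\cO_{|L|}(1)$ and the two copies of $\Pic(Y)$.

Its generic fiber over $|L|$ is an open subset of $C_\KK\times C_\KK$. By Assumption \ref{ass:L} (ii), the only curves in the complement are the diagonal and, in the degree two case, the graph of $\iota$. Hence $\Pic(C_\KK\times C_\KK)$ is generated by pull-backs from the factors and these curves. They act on $J_\KK$ as $0$, $1$ and $-1$. Every $\KK$-endomorphism has a positive multiple which is induced by a divisor defined over $\KK$, so the first claim holds.

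Two principal polarizations differ by an automorphism, which is $\pm1$. The sign is $+$ by ampleness.
\end{proof}

\begin{lem}\label{lem:Franchetta}
Let $\beta$ be a 2-cocycle representing a class in $\Br(Y)$. Every $\KK$-point of $\Pic^\beta_{\cC/B}$ is the restriction of a $\beta$-twisted line bundle on $Y$.
\end{lem}

\begin{proof}
The obstruction to representing the point by a twisted line bundle on $C_\KK$ is a class $\gamma\in\Br(\KK)$, and $p^*\gamma=\pm u^*[\beta]$ in $\Br(C_\KK)$. In particular, $p^*\gamma$ is unramified on $\overline\cC$. We first show that $\gamma=0$. Since $\Br(|L|)=0$, it suffices by purity to show that the residue $\partial_D\gamma\in H^1(\CC(D),\mathbb Q/\mathbb Z)$ is zero for each prime divisor $D\subset|L|$. For purity and the functoriality of residues, see \cite{CS}.

We write $p^*D=\sum_ie_iD_i$. Each $D_i$ dominates $D$, since $p$ is flat. Let $n_i$ be the degree over $\CC(D)$ of its algebraic closure in $\CC(D_i)$. The residue of $p^*\gamma$ along $D_i$ is the pull-back of $e_i\partial_D\gamma$, and it is zero. Hence $e_in_i\partial_D\gamma=0$ for all $i$.

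Assume that $\partial_D\gamma\ne0$. Then some prime $\ell$ divides all $e_in_i$. A general member of $D$ has the form $\sum_ie_i(C_{i1}+\dots+C_{in_i})$. For each $i$, the curves $C_{ij}$ are algebraically equivalent, hence linearly equivalent. So this member is a sum of $\ell$ members of a linear system $|A|$ with $A^{\otimes\ell}\cong L$. There are finitely many such $A$, so $\dim D\le\ell\dim|A|$ for one of them. This contradicts Assumption \ref{ass:L} (iv).

Thus the point is represented by a twisted line bundle on $C_\KK$. Taking the double dual of a coherent extension, we extend it to a $u^*\beta$-twisted line bundle on the smooth variety $\overline\cC$. After tensoring with a power of $p^*\cO_{|L|}(1)$, it is trivial on the fibers of $u$. Then it is the pull-back of its direct image on $Y$.
\end{proof}

\subsection{The classification.}

\begin{thm}\label{thm:picard}
Assume that $(Y,L)$ and $(Y',L')$ satisfy Assumption \ref{ass:L}. Then every birational map
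\[
\varphi:P:=P(Y,\alpha,L,w)\dashrightarrow P':=P(Y',\alpha',L',w')
\]
is induced by a standard functor.
\end{thm}

\begin{proof}
By Theorem \ref{thm:kodaira}, $\varphi$ identifies $\CC(B')$ with $\KK=\CC(B)$. A birational map between torsors under abelian varieties is an isomorphism. So $\varphi$ gives an isomorphism $P_\KK\to P'_\KK$, which is equivariant for an isomorphism $a:J_\KK\to J'_\KK$. By Lemma \ref{lem:End}, $a$ preserves the canonical polarizations. By the Torelli theorem over a field \cite{Se}, there is a $\KK$-isomorphism $j:C_\KK\to C'_\KK$ with $a=\pm j_*$.

We regard $j$ as a birational map $\overline\cC\dashrightarrow\overline{\cC}{}'$. These varieties are projective bundles over $Y$ and $Y'$, which are not uniruled. Hence $j$ descends to a birational map $Y\dashrightarrow Y'$. It is an isomorphism, since both surfaces are minimal. It sends a general $C\in|L|$ to the corresponding member of $|L'|$. So we may assume that $(Y,L)=(Y',L')$, that $\varphi$ is a map over $B$, and that $a=\pm1$. Composing with the dual in Definition \ref{defn:standard} if necessary, we may assume that $a=1$.

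Now $\varphi$ commutes with the action of $J_\KK$. Hence $F^\vee\otimes\varphi(F)$ does not depend on the geometric point $F$ of $P_\KK$. It defines a $\KK$-point of $\Pic^\beta_{\cC/B}$, where $\beta:=\alpha'\alpha^{-1}$. By Lemma \ref{lem:Franchetta}, $\varphi$ is the tensor product with a $\beta$-twisted line bundle on $Y$.
\end{proof}

\begin{cor}\label{cor:general-type}
Let $Y$ be a minimal surface with $q(Y)=0$ whose canonical map is generically finite, and let $L$ be very ample. Let $P^d(Y,L)$ be the variety of line bundles of degree $d$ on smooth members of $|L|$.
\begin{enumerate}
\item[(1)] $\kappa(P^d(Y,L))=\dim|L|$.
\item[(2)] Two such varieties $P^d(Y,L)$ and $P^{d'}(Y',L')$ are birational if and only if $(Y,L)\cong(Y',L')$ and $d'\equiv\pm d$ modulo the subgroup $(L,\Pic(Y))$ of $\mathbb Z$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorems \ref{thm:kodaira} and \ref{thm:picard}, we only need to check Assumption \ref{ass:L} (iv). If it fails, the image of the finite map $|A|^\ell\to|L|$ has codimension at most one and consists of singular curves. So it is the dual variety of $Y$, whose general member has exactly one singular point, a node. Since $A$ is ample, we get $\ell=2$ and $(A^2)=1$. Then $(L^2)=4$ and $g\le3$, so $(K_Y,L)\le0$. This is impossible.
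\end{proof}

\subsection{Hilbert schemes of points.}

\begin{prop}\label{prop:Hilb}
Let $Y$ and $Y'$ be minimal surfaces with $q=0$ and $p_g\ge2$. Every birational map $\varphi:\Hilb^n(Y)\dashrightarrow\Hilb^n(Y')$, $n\ge1$, is induced by an isomorphism $Y\to Y'$.
\end{prop}

\begin{proof}
Since $q(Y)=0$, the holomorphic 2-forms on $\Hilb^n(Y)$ are exactly those induced by $H^0(Y,K_Y)$. At a general point $y_1+\dots+y_n$, the tangent space is $\bigoplus_iT_{y_i}Y$ and the form induced by $\omega$ is $\bigoplus_i\omega(y_i)$. The forms which are degenerate at this point make up the hyperplanes $\{\omega\mid\omega(y_i)=0\}$. These are distinct, because $p_g\ge2$. The common kernel of the forms in the $i$-th hyperplane is $T_{y_i}Y$.

Hence $d\varphi$ preserves these decompositions. In an analytic neighborhood of a general point, we can therefore write $\varphi(\sum_iy_i)=\sum_i\varphi_i(y_i)$ with local isomorphisms $\varphi_i$. Fixing the other $n-1$ points, we see that $\varphi_i$ extends to a rational map $Y\dashrightarrow Y'$. The same holds for $\varphi_i^{-1}$, so $\varphi_i$ is an isomorphism. The formula for $\varphi$ then holds on a Zariski open subset. It is symmetric in the $y_i$, and hence all $\varphi_i$ are equal.
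\end{proof}

\section{Moduli spaces of sheaves on elliptic surfaces.}\label{sect:elliptic}

\subsection{Fourier--Mukai transforms.}

\begin{assume}\label{ass:X}
$\pi:X\to\PP^1$ is a relatively minimal projective elliptic surface without multiple fibers, and $p_g:=p_g(X)\ge2$.
\end{assume}

Given the other conditions, $p_g\ge2$ is equivalent to $\kappa(X)=1$. Such a surface is simply connected, $f$ is primitive, and $K_X=(p_g-1)f$.

We fix an ample divisor $H$, a rank $r\ge1$ and a class $c_1$. Let $\be$ be the class with invariants $(r,c_1,c_2)$, and let $M$ and $k$ be as in the introduction. For $c_2\gg0$, $M$ is irreducible \cite{GL}, \cite{OG}. We shall use the following two known results.

\begin{prop}[{\cite[Thm.~1.1 and sect.~7]{Br}}]\label{prop:Bridgeland}
Assume that $k=1$ and $c_2\gg0$. There are a smooth elliptic surface $Y\to\PP^1$, which is a fine moduli space of stable sheaves on the fibers of $\pi$, and an equivalence $\Phi:\bD(Y)\to\bD(X)$, which is given by the universal sheaf up to a shift, with the following property. Define $n$ by $2n=p_g+1-\chi(\be,\be)$. For a general $Z\in\Hilb^n(Y)$, the object $\Phi(I_Z)$ is a torsion free sheaf of class $\be$ whose restriction to a general fiber is stable.
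\end{prop}

For $r=1$, we take $Y=X$ and let $\Phi$ be the tensor product with a line bundle.

Assume next that $k\ge2$. We set $r_0:=r/k$. Let $\be_0$ be the class of a vector bundle of rank $r_0$ and degree $(c_1,f)/k$ on a smooth fiber. Then $\be_0$ is primitive and $\chi(\be,\be_0)=0$. Let $G$ be a locally free sheaf on $X$ of rank $r$ with first Chern class $c_1$. Let $Y$ be the moduli space of sheaves of class $\be_0$ which are twisted stable for a small general perturbation of $G$. It does not depend on $c_2$.

\begin{prop}[{\cite[section on elliptic surfaces]{Y2}, see also \cite{Br}, \cite{Ca}}]\label{prop:Yoshioka}
$Y$ is a smooth projective elliptic surface over $\PP^1$. There is a universal sheaf $\cE$ on $Y\times_{\PP^1}X$, twisted by a cocycle $\alpha$ on $Y$, and the following hold.
\begin{enumerate}
\item[(1)] The functors
\[
\Psi(V):=\mathbf R\Hom_{p_Y}(p_X^*V,\cE),\qquad
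\widehat\Psi(F):=\mathbf R\Hom_{p_X}(p_Y^*F,\cE)
\]
are mutually inverse anti-equivalences between $\bD(X)$ and $\bD^\alpha(Y)$, and $\Psi(\cE_y)=\CC_y[-2]$. Here $p_X,p_Y$ are the projections from $Y\times X$.
\item[(2)] Set $L:=\det\Psi(\be)^\vee\in\Pic(Y)$. Increasing $c_2$ by $1$ adds $r_0f$ to $L$. For $c_2\gg0$, $L$ is the pull-back of an ample line bundle on the moduli space of $G$-twisted semi-stable sheaves, of which $Y$ is the minimal resolution. In particular, $L$ is nef and big.
\end{enumerate}
\end{prop}

Here and below we also write $\pi$ and $f$ for the fibration of $Y$ and its fiber class. Part (2) is what allows us to treat reducible fibers.

\begin{lem}\label{lem:Y}
In both cases, $Y$ satisfies Assumption \ref{ass:X} and $p_g(Y)=p_g$. If $k\ge2$, then $(L,f)=k$.
\end{lem}

\begin{proof}
The left and right adjoints of an equivalence are isomorphic, so the universal sheaf satisfies $\cE\otimes K_Y\cong\cE\otimes K_X$. It is a family of simple sheaves supported on $Y\times_{\PP^1}X$, so we get $K_Y\cong\pi^*\cO(p_g-1)$. Hence $Y$ is minimal. It has no multiple fiber, because $K_Y$ would be non-trivial on its reduction. The canonical bundle formula gives $\chi(\cO_Y)=p_g+1>0$, so $q(Y)=0$ and $p_g(Y)=p_g$.

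For the last claim, we apply $\Psi$ to the equality $\be-\be(-f)=k\be_0$. The left hand side becomes $(L,f)[\CC_y]$ and the right hand side becomes $k[\CC_y]$.
\end{proof}

\subsection{Spectral curves.}

In this subsection we assume that $k\ge2$.

\begin{lem}\label{lem:L}
For $c_2\gg0$, the pair $(Y,L)$ satisfies Assumption \ref{ass:L}. The genus $g$ of its members and $N=\dim|L|$ satisfy
\begin{equation}\label{eq:g-N}
g-N=(k-1)(p_g-1).
\end{equation}
\end{lem}

\begin{proof}
For each fixed integer $m$, the line bundle $L(mf)$ is nef and big if $c_2\gg0$, and $(L^2)$ tends to infinity with $c_2$. By the Kawamata--Viehweg theorem, $L(mf)$ then has no higher cohomology. So
\[
N=p_g+\tfrac12(L,L-K_Y),\qquad g=1+\tfrac12(L,L+K_Y).
\]
Since $(L,K_Y)=k(p_g-1)$, we get \eqref{eq:g-N}.

(i) Assume that $|L|$ has a base point. By Reider's theorem \cite{Re}, there is an effective divisor $D$ such that $((L-K_Y,D),(D^2))$ is $(0,-1)$ or $(1,0)$. Since $L-K_Y-2f$ is nef, $D$ is contained in fibers. Then $(D^2)$ is even, so $(D^2)=0$. By Zariski's lemma, $D$ is a sum of fibers. Hence $(L-K_Y,D)\ge k\ge2$, which is a contradiction. The same argument applies to $L(mf)$ for each fixed $m$.

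(ii) Since $L(-f)$ is effective, $\pi$ factors rationally through $\phi_L$. Since $H^1(Y,L(-f))=0$, the system $|L|$ cuts out a complete linear system of degree $k$ on each smooth fiber. So $\phi_L$ is birational if $k\ge3$. If $k=2$, it has degree two, and $\iota$ restricts to the involution of the double covering $C\to\PP^1$ on a general $C\in|L|$.

(iii) The ratios of 2-forms generate the function field of $\PP^1$, so Assumption \ref{ass:canonical} (i) holds. Let $T\subset T_Y$ be the kernel of $d\pi$. It is a line bundle, and it is a subbundle along a general $C\in|L|$. A section $v$ as in Assumption \ref{ass:canonical} (ii) lies in $H^0(C,T_{|C})$, and we show that this space is zero.

Let $f_1,\dots,f_s$ be the non-reduced fibers. The divisor of zeros of $d\pi$ is $\sum_i(f_i-(f_i)_{\mathrm{red}})$. Hence
\[
T^\vee\otimes L\cong L\Bigl((p_g+1-s)f+\sum_i(f_i)_{\mathrm{red}}\Bigr).
\]
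By (i), this line bundle has a section whose divisor is reduced and connected. Since $q(Y)=0$, we get $H^1(Y,T\otimes L^\vee)=0$. Contraction with a non-zero 2-form embeds $H^0(Y,T_Y)$ into $H^0(Y,\Omega_Y^1)=0$, so $H^0(Y,T)=0$. Therefore $H^0(C,T_{|C})=0$.

(iv) If $L\cong A^{\otimes\ell}$, then $\ell$ divides $k$, and $A-K_Y$ is nef and big for $c_2\gg0$. So $\ell\dim|A|=(L^2)/2\ell+O(1)$, while $\dim|L|=(L^2)/2+O(1)$.
\end{proof}

Let $w$ be the class $-\Psi(\be)$.

\begin{prop}\label{prop:spectral}
For $c_2\gg0$, the map $F\mapsto\widehat\Psi(F)[1]$ is a birational map $P(Y,\alpha,L,w)\dashrightarrow M$.
\end{prop}

\begin{proof}
Let $F$ be an $\alpha$-twisted line bundle on a smooth $C\in|L|$. The class $w-[F]$ has rank $0$ and first Chern class $0$, so it is $a[\CC_y]$ with $a\in\mathbb Q$. Its image $a\be_0$ under $\widehat\Psi$ is integral and $\be_0$ is primitive, so $a\in\mathbb Z$. Changing the degree of $F$, we may assume that $[F]=w$. Thus $P:=P(Y,\alpha,L,w)$ is defined, and $\dim P=g+N$.

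For $F\in P$ we have
\[
V:=\widehat\Psi(F)[1]=\mathbf Rp_{X*}\bigl(p_Y^*(F^\vee\otimes L_{|C})\otimes\cE_{|C\times X}\bigr).
\]
The sheaf in the parentheses is flat over $C$, and its support is finite over $X$. Hence $V$ is a sheaf of class $\be$ which has no non-zero subsheaf supported on fibers. For a general $t\in\PP^1$, its restriction to $X_t$ is the direct sum of the stable bundles $\cE_y$, $y\in C\cap Y_t$. So $V$ is torsion free, and it is semi-stable on a general fiber.

Since $q(Y)=0$, we have $T_C|L|=H^0(C,N_{C/Y})$. The exact sequence
\[
0\to H^1(C,\cO_C)\to\Ext^1(F,F)\to H^0(C,N_{C/Y})\to0
\]
shows that the Kodaira--Spencer map $T_FP\to\Ext^1(F,F)\cong\Ext^1(V,V)$ is an isomorphism. A universal family exists \'etale locally on $P$, so Lemma \ref{lem:stable} shows that $V$ is $\mu$-stable for a general $F$. Thus a dense open subset of $P$ maps injectively to the stable locus of $M$, inducing isomorphisms of tangent spaces. Since $P$ is smooth and $M$ is irreducible, the map is birational.
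\end{proof}

\subsection{Proof of the Main Theorem.}

If $k=1$, the family $\Phi(I_Z)$ of Proposition \ref{prop:Bridgeland} has bijective Kodaira--Spencer maps, because $q(Y)=0$. As in the proof of Proposition \ref{prop:spectral}, Lemma \ref{lem:stable} shows that $\Phi$ induces a birational map $\Hilb^n(Y)\dashrightarrow M$ for $c_2\gg0$. We may assume that $n\ge2$.

(1) If $k=1$, then $\kappa(M)=n=\frac12\dim M$ by \cite{AA}, and the Iitaka fibration is $\Hilb^n(Y)\to S^n\PP^1$. If $k\ge2$, then $\dim M=g+N$ and $\kappa(M)=N$ by Proposition \ref{prop:spectral}, Lemma \ref{lem:L} and Theorem \ref{thm:kodaira}. So the formula follows from \eqref{eq:g-N}.

(2) We first show that $k=1$ and $k'\ge2$ cannot occur together. If $k=1$, the generic fiber of the Iitaka fibration is a torsor under the Weil restriction of an elliptic curve along a field extension of degree $n\ge2$. This abelian variety has a principal polarization which is a product over the algebraic closure. If $k'\ge2$, Lemma \ref{lem:End} shows that the only principal polarization is that of the Jacobian of a smooth curve, which is geometrically indecomposable. So $M$ and $M'$ are not birational.

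If $k=k'=1$, then $\varphi$ corresponds to a birational map $\Hilb^n(Y)\dashrightarrow\Hilb^n(Y')$. By Proposition \ref{prop:Hilb}, it comes from an isomorphism $j:Y\to Y'$. We set $\Theta:=\Phi'\circ j_*\circ\Phi^{-1}$.

If $k,k'\ge2$, then $\varphi$ corresponds to a birational map of twisted Picard varieties by Proposition \ref{prop:spectral}. By Theorem \ref{thm:picard}, it comes from a standard functor $\Sigma$. We set
\[
\Theta(E):=\widehat\Psi'\bigl(\Sigma(\Psi(E)[1])\bigr)[1].
\]
In both cases $\Theta(E)\cong\varphi(E)$ for a general $E$. \qed

\medskip
Isomorphisms and standard functors always induce birational maps of these models. So the proof gives the following classification.

\begin{cor}\label{cor:classification}
In the situation of the Main Theorem, $M$ and $M'$ are birational if and only if $k=k'$ and one of the following holds.
\begin{enumerate}
\item[(1)] $k=1$, $Y\cong Y'$ and $\dim M=\dim M'$.
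\item[(2)] $k\ge2$, and there is a standard functor $\bD^\alpha(Y)\to\bD^{\alpha'}(Y')$ which sends $w$ to $w'$.
\end{enumerate}
\end{cor}

\section{Appendix}

\subsection{Stability of a general member.}

Let $X$ satisfy Assumption \ref{ass:X}. For a sheaf $V$ of positive rank, we set $\nu(V):=c_1(V)/\rk V$ and $\delta(V):=\frac12(\nu(V)^2)-\ch_2(V)/\rk V$. The following lemma allows us to keep the polarization fixed. The argument is an adaptation of the method of Dr\'ezet and Le Potier \cite{DL}.

\begin{lem}\label{lem:stable}
There is a constant $\delta_0=\delta_0(X,H,r)$ with the following property. Consider a flat family of torsion free sheaves of rank $r$ over a smooth irreducible variety $T$, whose Kodaira--Spencer maps are surjective. Assume that every member is semi-stable on a general fiber of $\pi$ and has $\delta\ge\delta_0$. Then a general member is $\mu$-stable with respect to $H$.
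\end{lem}

\begin{proof}
Since $\mu$-stability is open, we assume that no member is $\mu$-stable and bound $\delta$. Every member $V$ has a filtration $0\subset V_1\subset\dots\subset V_s=V$, $s\ge2$, whose quotients $F_i:=V_i/V_{i-1}$ are torsion free and $\mu$-semi-stable, with non-increasing slopes. One of the countably many relative flag schemes of such filtrations dominates $T$. By generic smoothness, we can choose $V$ and its filtration so that the filtration extends along every tangent vector of $T$.

We use the exact sequence of filtered Ext groups \cite[Appendix~2.A]{HL}
\[
\Ext^1(V,V)\to\Ext^1_+(V,V)\to\Ext^2_-(V,V).
\]
Here $\Ext_+$ and $\Ext_-$ are the abutments of spectral sequences made of the groups $\Ext(F_i,F_j)$ with $i<j$ and with $i\ge j$, respectively. By our choice of $V$, the first map is zero. Hence
\begin{equation}\label{eq:lower}
-\sum_{i<j}\chi(F_i,F_j)\le\dim\Ext^1_+(V,V)\le\sum_{i\ge j}\dim\Hom(F_j,F_i\otimes K_X).
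\end{equation}
For $i\ge j$, the bundle $F_j^\vee\otimes F_i^{\vee\vee}\otimes K_X$ is $\mu$-semi-stable of slope at most $(K_X,H)$. By the Le Potier--Simpson estimate \cite[Thm.~3.3.1]{HL}, the right hand side of \eqref{eq:lower} is bounded in terms of $(X,H,r)$.

We set $r_i:=\rk F_i$, $x_i:=\nu(F_i)-\nu(V)$ and $y_l:=\sum_{i\le l}r_ix_i$. Then $y_s=0$, and $(y_l,f)\le0$ by the semi-stability on a general fiber. Summation by parts gives
\begin{gather*}
\sum_{i<j}r_ir_j(x_i-x_j,K_X)=\sum_{l<s}(r_l+r_{l+1})(y_l,K_X)\le0,\\
\sum_ir_i(x_i,f)(x_i,H)=\sum_{l<s}(y_l,f)(x_l-x_{l+1},H)\le0 .
\end{gather*}
By the Hodge index theorem, $(x^2)\le2(x,f)(x,H)/(f,H)$ for every rational divisor class $x$. So $\sum_ir_i(x_i^2)\le0$. We also have $\delta(F_i)\ge0$ by the Bogomolov inequality, and
\[
r\delta(V)=\sum_ir_i\delta(F_i)-\frac12\sum_ir_i(x_i^2).
\]
By the Riemann--Roch theorem,
\begin{align*}
\sum_{i<j}\chi(F_i,F_j)
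&=\sum_{i<j}r_ir_j\Bigl(\chi(\cO_X)+\tfrac12(x_i-x_j,\,x_i-x_j+K_X)-\delta(F_i)-\delta(F_j)\Bigr)\\
&\le\frac{r^2}2\chi(\cO_X)+\frac r2\sum_ir_i(x_i^2)-\sum_ir_i(r-r_i)\delta(F_i)\\
&\le\frac{r^2}2\chi(\cO_X)-r\delta(V).
\end{align*}
Together with \eqref{eq:lower}, this bounds $\delta(V)$.
\end{proof}

\end{document}
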